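\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pe}{\mathrm{Pe}}

\begin{document}
\title{A Short Proof of the Kiselev--Ryzhik Bounds on the Burning Rate
in Shear, Percolating and Cellular Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the lower bounds of Kiselev and Ryzhik on the bulk
burning rate for a reaction-diffusion equation in an incompressible flow.
The reaction may be of ignition or general KPP type. All the bounds come
from one inequality, obtained by multiplying the equation by a test function.
In shear and percolating flows it gives a rate linear in the flow amplitude
$U$. In the cellular flow it gives the optimal rate $U^{1/4}$ in place of
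$U^{1/5}$, with no restriction on the parameters. The proof works directly
with the Cauchy problem and uses no traveling fronts, probability or
homogenization.
\end{abstract}

\section{Introduction}

A premixed gas burns faster when it is stirred, and the gain depends on the
geometry of the stirring. Open streamlines carry heat far into the fresh
mixture. When the streamlines are closed, heat has to diffuse from each eddy
to the next, and the gain is much smaller. The standard model for these effects
is the equation
\begin{equation}\label{eq:main}
T_t+u\cdot\nabla T=\kappa\Delta T+\frac{v_0^2}{\kappa}f(T)
\end{equation}
for the temperature $T\in[0,1]$. We pose it in the strip
$\Omega=\R\times[0,b]$, with Neumann or periodic conditions in $y$. The
intrinsic length and time are the laminar front width $l=\kappa/v_0$ and the
chemical time $\tau_c=\kappa/v_0^2$. Let $\chi$ be the indicator function of
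$\{x<0\}$. The initial temperature is front-like: for some $\lambda>0$,
\begin{equation}\label{eq:data}
0\le T_0\le1,\qquad |T_0-\chi|+|\nabla T_0|=O(e^{-\lambda|x|}).
\end{equation}

The reaction $f\in C^1[0,1]$ is non-negative, vanishes at $0$ and $1$, and is
not identically zero. This covers the KPP, Arrhenius and ignition cases. We
fix $f_0,\zeta>0$ and $\theta_1<\theta_2$ such that
\begin{equation}\label{eq:f}
f\ge f_0\quad\hbox{on }[\theta_1,\theta_2]\subset[\zeta,1-\zeta].
\end{equation}
The letters $C$ and $\gamma$ stand for positive constants which may change from
line to line but depend only on $f_0$, $\zeta$ and $\theta_2-\theta_1$.
The flow $u=(u_1,u_2)\in C^1(\Omega)$ is steady and bounded, and
\begin{equation}\label{eq:u}
\nabla\cdot u=0,\qquad \int_0^b u_1(x,y)\,dy=0 .
\end{equation}
As usual, $u_2$ vanishes at $y=0,b$ in the Neumann case and takes equal values
there in the periodic case.

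Traveling and pulsating fronts for (\ref{eq:main}) are treated in
\cite{BN,Xin,BH}. A measure of speed that does not refer to a front was
introduced by Constantin, Kiselev, Oberman and Ryzhik \cite{CKOR}. It is the
bulk burning rate $V$, for which we write
\[
V(t)=\int_\Omega T_t\,\frac{dxdy}{b},\qquad
\langle V\rangle_t=\frac1t\int_0^tV(s)\,ds,\qquad
V_*=\liminf_{t\to\infty}\langle V\rangle_t .
\]
They bounded it from below for concave KPP reactions. Kiselev and Ryzhik
\cite{KR} dealt with general reactions, and proved a bound linear in the
amplitude $U$ for percolating flows and a bound of order $U^{1/5}$ for a cellular
flow. Their cellular argument follows averages of $T$ along a chain of cells in
curvilinear coordinates. It combines advective, diffusive and reactive
estimates through a case analysis and an optimization.

The correct order in the cellular flow is $U^{1/4}$. This was predicted by
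Audoly, Berestycki and Pomeau \cite{ABP}, proved for KPP fronts by Novikov and
Ryzhik \cite{NR} (see also \cite{RZ}), and proved for general reactions by
Zlato\v s \cite{Z}. Zlato\v s shows that in every periodic planar flow the front
speed is comparable to the square root of the effective diffusivity. His
proof uses monotone pulsating fronts, a bound on their width, and a
short-time estimate for the underlying diffusion process. The exponent then comes
from Koralov's asymptotics \cite{Kor} for the effective diffusivity. The
arguments of \cite{KR} and \cite{Z} are the only ones we know that give a power
of $U$ for ignition reactions in a cellular flow.

Our purpose is to prove the theorems of \cite{KR} by a few integrations by
parts. The first is Theorem~1 of that paper.

\begin{thm}\label{thm:shear}
Let $T$ solve (\ref{eq:main}), (\ref{eq:data}) in a shear flow $(u(y),0)$.
Let $I_j=[c_j-h_j,c_j+h_j]\subset[0,b]$ be non-overlapping intervals with
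$\max_{I_j}|u|\le2\min_{I_j}|u|$. Then
\[
V_*\ge\gamma\Big(v_0+\sum_j\Big(1+\frac l{h_j}\Big)^{-1}
\int_{I_j}|u(y)|\,\frac{dy}b\Big).
\]
\end{thm}

Its extension to percolating flows is Theorem~\ref{thm:perc} below. The harder
result of \cite{KR} concerns the cellular flow
\begin{equation}\label{eq:cell}
u=U\nabla^\perp\rho,\qquad \rho=H\sin\frac xH\sin\frac yH,\qquad
\nabla^\perp=(\partial_y,-\partial_x),
\end{equation}
in the strip of width $b=\pi H$, as in \cite[Section 4]{KR}. Let $\tau_u=H/U$ be
the turnover time and $\Pe=UH/\kappa$ the P\'eclet number.

\begin{thm}\label{thm:cell}
Let $T$ solve (\ref{eq:main}), (\ref{eq:data}) in the flow (\ref{eq:cell}).
Then for all $U,H,\kappa,v_0>0$,
\[
V_*\ge\gamma v_0\Big(1+\min\Big\{\frac{\tau_c}{\tau_u},\Pe\Big\}^{1/4}\Big).
\]
\end{thm}

Theorem~2 of \cite{KR} assumes $\Pe\ge1$ and $l\le H$. In that range
$r=\tau_c/\tau_u=(l/H)^2\,\Pe$ is at most $\Pe$, so we get
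$V_*\ge\gamma v_0(1+r^{1/4})$. The bound of \cite{KR} has $r^{1/2}$ in place of
$r^{1/4}$ when $r\le1$, and $r^{1/5}$ when $r\ge1$. It is therefore contained in
Theorem~\ref{thm:cell}, with the same dependence of the constants on $f$. The
power $U^{1/4}$ cannot be raised, by the upper bounds in \cite{NR,Z}.

\medskip
\noindent{\it Remarks.} 1. If $T_t\ge0$, our proofs give all three theorems with
$V(t)$ in place of $V_*$, for every $t>0$. This recovers the instantaneous
bounds of \cite{KR}.

2. For a traveling or pulsating front that satisfies (\ref{eq:data}), $V_*$ is
the speed of the front, so the theorems bound that speed.

3. The results of \cite{KR} are written with $\lim\langle V\rangle_t$. For KPP
reactions this has to be read as the lower limit. That is what the comparison
argument in \cite{KR} controls, and the mean speed may fail to converge even when
$u=0$ \cite{Y}. For ignition reactions the existence of the limit is a separate
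fact, which \cite{KR} derives from the stability of fronts \cite{Xin}. It plays no
role in our estimates.

\medskip
The main obstacle in \cite{KR} is to control averages of $\Delta T$ by integrals of
$f(T)$ and $|\nabla T|^2$. This is possible only in the reaction zone, whose
shape is unknown. We never locate that zone. Instead we multiply the equation
by $\phi(x,y)g(T)$, where $g$ is supported in $[\theta_1,\theta_2]$, and one
integration by parts disposes of the Laplacian. What remains is to choose $\phi$
so that $\phi u+\kappa\nabla\phi$ is close to an incompressible field $J$ with
non-zero flux along the strip. This problem does not involve $T$, and for each of
our flows it has an explicit solution.

Several ingredients are borrowed. The control of $\int f(T)$ and
$\int|\nabla T|^2$ by the burning rate is from \cite{CKOR,KR}, and our test function
for percolating flows is the averaging kernel of \cite{KR}. First integrals of the
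flow were used to study KPP speeds in \cite{BHN}. Pairs $(J,\phi)$ of the above kind
are the trial objects in Thomson's principle for non-selfadjoint operators
\cite{LMS}, which is akin to the dual variational principle of Fannjiang and
Papanicolaou \cite{FP} for the effective diffusivity. Our cellular pair lives in the
boundary layer of Childress \cite{Ch} and is modeled on the boundary layer trial
functions of \cite{FP,He}. That the burning rate limits the size of the reaction
zone is central to both \cite{KR} and \cite{Z}. What we add is the use of such
pairs directly in the nonlinear equation, with a trace inequality in place of the
analysis of individual cells. No theorem from these papers is used in the proofs.

Section~\ref{sec:flux} contains the general inequality. We apply it to shear and
percolating flows in Section~\ref{sec:perc}. The proof of Theorem~\ref{thm:cell}
is in Sections~\ref{sec:layer} and~\ref{sec:cell}, and does not depend on
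Section~\ref{sec:perc}.

\section{General flows: the flux estimate}\label{sec:flux}

In all proofs we measure length, time and velocity in the units $l$, $\tau_c$ and
$v_0$. The equation becomes
\begin{equation}\label{eq:T}
T_t+u\cdot\nabla T=\Delta T+f(T).
\end{equation}
An integral with no indicated domain or measure is taken over $\Omega$ with
respect to $dxdy/b$.

On bounded time intervals $T-\chi$ decays exponentially in $x$, because
$Me^{Mt-\lambda x}$ and $Me^{Mt+\lambda x}$ are upper barriers for $T$ and $1-T$
when $M$ is large. Local parabolic estimates pass this decay to the
derivatives of $T$ for $t>0$. We use this only to justify integration by parts.

By a {\it test function} we mean a bounded Lipschitz function on $\Omega$ which, in
the periodic case, takes equal values at $y=0$ and $y=b$. A bounded vector
field $J$ is {\it incompressible} if $\int J\cdot\nabla v=0$ for all test
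functions $v$ of bounded support. Its {\it flux} is
\begin{equation}\label{eq:flux}
F(J)=-\int J\cdot\nabla v,
\end{equation}
where $v$ is any test function equal to $1$ far to the left and to $0$ far to the
right. The choice of $v$ is immaterial, since the difference of two choices has
bounded support. For continuous $J$, letting $v$ tend to a step function gives
$F(J)=b^{-1}\int_0^bJ_1(x,y)\,dy$ for every $x$. In particular, $u$ is
incompressible with flux zero.

\begin{prop}\label{prop:flux}
Let $T$ solve (\ref{eq:T}), (\ref{eq:data}). Let $J$ be incompressible, let $\phi$
be a test function, and put
\[
W=J-\phi u-\nabla\phi .
\]
Suppose that $a>0$ is such that $|\phi|\le a$ and
\begin{equation}\label{eq:hyp}
\int|W|^2Z\le a^2\int\big(Z+|\nabla Z|\big)
\end{equation}
for all Lipschitz $Z\ge0$ of bounded support. Then $V_*\ge\gamma F(J)/a$. If
$T_t\ge0$, then also $V(t)\ge\gamma F(J)/a$ for all $t>0$.
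\end{prop}

Condition (\ref{eq:hyp}) certainly holds if $|W|\le a$. The choice $J=(1,0)$,
$\phi=0$, $a=1$ thus gives the following bound, which supplies the term $v_0$ in
each of our theorems.

\begin{corollary}\label{cor:laminar}
In every flow $V_*\ge\gamma$. If $T_t\ge0$, then $V(t)\ge\gamma$ for all $t>0$.
\end{corollary}

To prove the proposition we need an energy estimate. Below, $M$ denotes
constants that may depend on $u$, $b$, $f$ and $T_0$, but not on time.

\begin{lemma}\label{lem:energy}
We have $V(t)=\int f(T)$, and for $t\ge1$
\begin{equation}\label{eq:energy}
\int\big(T(t)-\chi\big)^2+\int_0^t\!\!\int|\nabla T|^2\,ds
\le4t\langle V\rangle_t+M\sqrt t .
\end{equation}
If $T_t\ge0$, then $\int|\nabla T|^2\le4V(t)$ for all $t>0$.
\end{lemma}

\noindent{\bf Proof.} Integrating (\ref{eq:T}) gives $V=\int f(T)$, since $u$ has flux
zero. For $L\ge1$ let $w(x)$ equal $1$ for $x\le0$, $1-x/L$ for $0\le x\le L$, and
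$0$ for $x\ge L$. Multiply (\ref{eq:T}) by $T-w$ and integrate. As
$\int(T-w)\,u\cdot\nabla(T-w)=0$, we get
\[
\frac12\frac d{dt}\int(T-w)^2+\int|\nabla T|^2
=\int(T-w)f(T)+\int w'T_x-\int(T-w)u_1w' .
\]
The function $\Psi(x,y)=\int_0^yu_1(x,s)\,ds$ is bounded, and vanishes at $y=0,b$ by
(\ref{eq:u}). After an integration by parts in $y$, the last two terms become
\[
\int w'(T_x+\Psi T_y)\le\frac12\int|\nabla T|^2+\frac{1+\|\Psi\|_\infty^2}{2L}.
\]
Since $|T-w|\le1$, it follows that
\begin{equation}\label{eq:energy1}
\frac d{dt}\int(T-w)^2+\int|\nabla T|^2\le2V+\frac{1+\|\Psi\|_\infty^2}{L}.
\end{equation}
Integrate this over $[0,t]$ with $L=\sqrt t$. Because $\int(w-\chi)^2\le L$ and
$\int(T_0-\chi)^2<\infty$, we obtain (\ref{eq:energy}). If $T_t\ge0$, the first term in
(\ref{eq:energy1}) is $2\int(T-w)T_t\ge-2V$, and we let $L\to\infty$. $\Box$

\medskip
\noindent{\bf Proof of Proposition \ref{prop:flux}.} Rescale a fixed smooth bump to
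get $g\ge0$ supported in $[\theta_1,\theta_2]$ with integral one, and let
$G(\theta)=\int_0^\theta g(s)\,ds$. By (\ref{eq:f}),
\begin{equation}\label{eq:g}
g+|g'|\le C,\qquad g^2\le Cf .
\end{equation}
Put $E(t)=\int\big(f(T)+|\nabla T|^2\big)$. At each time, $G(T)$ equals $1$ far to the
left and $0$ far to the right. We may therefore take $v=G(T)$ in (\ref{eq:flux}):
\begin{equation}\label{eq:split}
F(J)=-\int g(T)(\phi u+\nabla\phi)\cdot\nabla T-\int g(T)\,W\cdot\nabla T .
\end{equation}
To estimate the first term, multiply (\ref{eq:T}) by $\phi g(T)$ and integrate by parts:
\begin{align*}
-\int g(T)(\phi u+\nabla\phi)\cdot\nabla T
&=\int\phi g(T)T_t+\int\phi\big(g'(T)|\nabla T|^2-g(T)f(T)\big)\\
&\le\int\phi g(T)T_t+CaE .
\end{align*}
For the second term, use (\ref{eq:hyp}) with $Z=g(T)^2$. By (\ref{eq:g}),
\[
Z+|\nabla Z|\le g(T)^2+Cg(T)|\nabla T|\le C\big(f(T)+|\nabla T|^2\big),
\]
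and hence
\[
\Big|\int g(T)\,W\cdot\nabla T\Big|
\le\Big(\int|W|^2Z\Big)^{1/2}\Big(\int|\nabla T|^2\Big)^{1/2}\le CaE .
\]
Thus (\ref{eq:split}) gives
\begin{equation}\label{eq:key}
F(J)\le\int\phi g(T)T_t+CaE(t)\qquad\hbox{for all }t>0 .
\end{equation}
If $T_t\ge0$, the right side is at most $CaV(t)$ by Lemma~\ref{lem:energy}, which proves
the second claim.

In general, note that $g(T)T_t=\partial_t(G(T)-\chi)$. Moreover
$|G(T)-\chi|\le\zeta^{-2}(T-\chi)^2$, because the left side is at most $1$ and
vanishes where $|T-\chi|\le\zeta$. Integrating (\ref{eq:key}) in time and using
Lemma~\ref{lem:energy}, we find for $t\ge1$
\[
\frac{tF(J)}a\le C\int\big(T(t)-\chi\big)^2+C\int(T_0-\chi)^2+C\int_0^tE(s)\,ds
\le Ct\langle V\rangle_t+M\sqrt t .
\]
Divide by $t$ and let $t\to\infty$. $\Box$

\section{Shear and percolating flows}\label{sec:perc}

If a test function $\phi$ satisfies $u\cdot\nabla\phi=0$ almost everywhere, then
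$J=\phi u$ is incompressible, since $\phi u\cdot\nabla v=u\cdot\nabla(\phi v)$. For this
pair $W=-\nabla\phi$. Proposition~\ref{prop:flux} therefore shows that
\begin{equation}\label{eq:first}
V_*\ge\frac{\gamma F(\phi u)}a\qquad\hbox{if}\quad
u\cdot\nabla\phi=0,\quad|\phi|\le a,\quad|\nabla\phi|\le a .
\end{equation}

\noindent{\bf Proof of Theorem \ref{thm:shear}.} It suffices to consider finitely many
intervals. On $I_j$ define the tent function
\[
k_j(s)=\frac{h_j-|s-c_j|}{1+h_j}.
\]
It vanishes at the endpoints, and $0\le k_j\le1$, $|k_j'|\le1$. If $q\ge0$ and
$\max_{I_j}q\le2\min_{I_j}q$, then
\begin{equation}\label{eq:tent}
\int_{I_j}k_jq\,ds\ge\frac{h_j^2}{1+h_j}\min_{I_j}q
\ge\frac14\Big(1+\frac1{h_j}\Big)^{-1}\int_{I_j}q\,ds .
\end{equation}
Let $\phi=k_j(y)\,\mathrm{sgn}\,u(y)$ for $y\in I_j$, and $\phi=0$ elsewhere. The sign is
constant on each $I_j$, so (\ref{eq:first}) applies with $a=1$, and
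$F(\phi u)=b^{-1}\sum_j\int_{I_j}k_j|u|\,dy$. The theorem follows from
(\ref{eq:tent}) and Corollary~\ref{cor:laminar}. $\Box$

\medskip
Suppose now, following \cite[Section 3]{KR}, that $\Omega$ contains non-overlapping
tubes $D_1,\dots,D_N$, each bounded by two streamlines. The tube $D_j$ carries
orthogonal $C^2$ coordinates $(\rho,\xi)\in I_j\times\R$, where $I_j=[c_j-h_j,c_j+h_j]$
and
\[
dx^2+dy^2=E_1^2d\rho^2+E_2^2d\xi^2 .
\]
The curves $\rho=\mathrm{const}$ are streamlines, along which $x\to\pm\infty$ as
$\xi\to\pm\infty$, and $u\cdot\nabla\xi$ has a constant sign $\sigma_j$ in $D_j$.
Since $\nabla\cdot u=0$, the flux density $E_1|u|$ in $D_j$ is a function $q_j(\rho)$
of $\rho$ alone.

\begin{thm}\label{thm:perc}
Let $T$ solve (\ref{eq:main}), (\ref{eq:data}). Suppose that $E_1\ge1/K$ in all the
tubes for some $K\ge1$, and that $\max_{I_j}q_j\le2\min_{I_j}q_j$. Then
\[
V_*\ge\frac\gamma K\Big(v_0+\sum_j\Big(1+\frac l{h_j}\Big)^{-1}
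\int_{I_j}q_j(\rho)\,\frac{d\rho}b\Big).
\]
\end{thm}

\noindent{\it Remark.} This is Theorem~5 of \cite{KR}, without the periodicity of $u$
and the conditions on $E_2$ and $E_2/E_1$ that are imposed there.

\medskip
\noindent{\bf Proof.} Let $\phi=\sigma_jk_j(\rho)$ in $D_j$ and $\phi=0$ outside the
tubes. As $|\nabla\rho|=1/E_1\le K$, we may use (\ref{eq:first}) with $a=K$. In $D_j$
we have $u\cdot\nabla v\,dxdy=\sigma_jq_j(\rho)\,v_\xi\,d\rho\,d\xi$. The function $v$ in
(\ref{eq:flux}) falls from $1$ to $0$ along each curve $\rho=\mathrm{const}$, so
$F(\phi u)=b^{-1}\sum_j\int_{I_j}k_jq_j\,d\rho$. We conclude by (\ref{eq:tent}) and
Corollary~\ref{cor:laminar} as before. $\Box$

\section{Cellular flows: the layer estimate}\label{sec:layer}

From now on $u$ and $\rho$ are given by (\ref{eq:cell}), and $b=\pi H$. The field $W$
will not be small pointwise, but it will be supported in a thin layer
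$\{|\rho|<h\}$ along the sides of the cells. The following trace inequality turns this
into a small constant in (\ref{eq:hyp}). Put
\[
p=\Big|\sin\frac xH\Big|,\qquad q=\Big|\sin\frac yH\Big|,
\qquad\hbox{so that}\qquad|\rho|=Hpq,\quad|\nabla\rho|\le p+q .
\]
The weight $p+q$ compensates for the widening of the layer at the corners.

\begin{lemma}\label{lem:layer}
For every $h>0$ and every Lipschitz $Z\ge0$ of bounded support,
\[
\int\mathbf 1_{\{|\rho|<h\}}(p+q)Z\le2h\int\Big(\frac ZH+\pi|\nabla Z|\Big).
\]
\end{lemma}

\noindent{\bf Proof.} Fix $y\in(0,\pi H)$ and an interval $I=[n\pi H,(n+1)\pi H]$,
$n\in\mathbb Z$. For $x\in I$ we have $p\ge2\,\mathrm{dist}(x,\partial I)/(\pi H)$, so
the part of $I$ where $|\rho|<h$ has length at most $\pi h/q$. Hence
\[
\int_I\mathbf 1_{\{|\rho|<h\}}\,qZ\,dx\le\pi h\max_IZ
\le\pi h\int_I\Big(\frac Z{\pi H}+|Z_x|\Big)dx .
\]
Sum over $n$ and integrate in $y$. The term with $p$ is bounded in the same way,
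using vertical segments. $\Box$

\section{Cellular flows: the choice of test fields}\label{sec:cell}

\noindent{\bf Proof of Theorem \ref{thm:cell}.} In our units $\tau_c/\tau_u=U/H$ and
$\Pe=UH$. Set
\[
h=\sqrt{H/U},\qquad
\varepsilon=\max\{h,h/H\}=\min\{\tau_c/\tau_u,\Pe\}^{-1/2}.
\]
By Corollary~\ref{cor:laminar}, it is enough to show that
$V_*\ge\gamma\varepsilon^{-1/2}$ when $\varepsilon\le1$.

Fix a smooth even function $\eta$ supported in $(-1,1)$ with $\eta(0)=1$, and define
\[
\Gamma=-H\cos\frac yH\;\eta\Big(\frac\rho h\Big),\qquad
J=\nabla^\perp\Gamma,\qquad
\phi=-h\cos\frac yH\;\eta'\Big(\frac\rho h\Big).
\]
On the lines $y=0$ and $y=\pi H$ we have $\rho=0$. So $\phi$ vanishes on both, while
$\Gamma$ equals $-H$ on the first and $H$ on the second. Consequently, for either
boundary condition, $\phi$ is a test function and $J$ is incompressible, with
\[
F(J)=\frac1{\pi H}\int_0^{\pi H}\Gamma_y\,dy=\frac2\pi .
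\]
Let $e_1,e_2$ be the coordinate vectors, and evaluate $\eta$ and its derivatives at
$\rho/h$. Since $\nabla^\perp\rho=u/U$ and $H/(hU)=h$, differentiation gives
\[
J=\phi u+\eta\,\sin\frac yH\;e_1,\qquad
\nabla\phi=\frac hH\,\eta'\sin\frac yH\;e_2-\eta''\cos\frac yH\;\nabla\rho .
\]
The term $\phi u$ cancels in $W=J-\phi u-\nabla\phi$. As $h/H\le1$ and
$|\nabla\rho|\le p+q$, what is left satisfies
\[
|W|\le C(p+q)\mathbf 1_{\{|\rho|<h\}} .
\]
Because $p+q\le2$, Lemma~\ref{lem:layer} yields
\[
\int|W|^2Z\le Ch\int\Big(\frac ZH+|\nabla Z|\Big)
\le C\varepsilon\int\big(Z+|\nabla Z|\big).
\]
Also $|\phi|\le Ch\le C\sqrt\varepsilon$. Proposition~\ref{prop:flux} thus applies with
$a=C\sqrt\varepsilon$, and gives $V_*\ge\gamma\varepsilon^{-1/2}$. $\Box$

\end{document}
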